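\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Permutations and the Clifford torus]
{Permutations, spin structures and\protect\\
Floer cohomology of the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cho's theorem on the Floer cohomology of the
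Clifford torus in $\CP^n$, for every spin structure and every flat line
bundle. The proof uses the permutations of the homogeneous coordinates.
If they fix the line bundle, twisted by the spin structure, then the
Floer differential is zero, because the degree operator on the
cohomology of the torus is a linear combination of permutations. If they
do not, then Hamiltonian invariance makes the Floer cohomology vanish.
No holomorphic disc has to be found, and no product structure is used.
\end{abstract}

\maketitle

\section{Introduction}

Lagrangian Floer cohomology was introduced by Floer \cite{Fl}, extended
to monotone Lagrangian submanifolds by Oh \cite{Oh1,Oh2}, and given
signs and an obstruction theory by Fukaya, Oh, Ohta and Ono \cite{FOOO}.
One of the first computations with signs was that of Cho
\cite[\S\S11--13]{Cho} for the Clifford torus $T^n\subset\CP^n$. He
showed that the Floer cohomology is non-zero for one spin structure when
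$n$ is even and for two when $n$ is odd. With the standard spin
structure, it is non-zero for exactly $n+1$ flat line bundles, as Hori
\cite{Hori} had predicted. In all these cases it is isomorphic to the
cohomology of the torus. It follows that $T^n$ meets any transverse
Hamiltonian image of itself in at least $2^n$ points.
Non-displaceability was proved independently by Biran, Entov and
Polterovich \cite{BEP}.

Cho's proof classifies the holomorphic discs with boundary on $T^n$,
proves their regularity, orients their moduli spaces, and computes the
resulting differential. The shortest later proof that we know uses the
Floer product and the Leibniz rule to reduce the problem to discs of
Maslov index two; see \cite{Bu}, \cite[\S3.3]{BC3} and
\cite[\S2.2]{ASW}. Those discs must still be classified, shown to be
regular and counted with signs, as in \cite{Cho,CO}. Wehrheim and
Woodward \cite[Theorem 6.2.1]{WW} obtained the case of the standard spin
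structure from their composition theorem for quilted Floer cohomology.

In this paper we prove the whole theorem (Theorem \ref{main}) without
finding a single holomorphic disc, and without products or quilts. The
only geometry we use is the action of the symmetric group on the
homogeneous coordinates. There are two cases.

In the first, the flat line bundle is invariant under this action. Then
the leading term of the Floer differential commutes with the
transpositions $\tau_{ij}$. But
\[
\sum_{i<j}(1-\tau_{ij}^*)=(n+1)\,p\qquad\text{on }H^p(T^n),
\]
so an operator commuting with the transpositions preserves degree. No
term of the differential preserves degree, and hence the differential is
zero.

In the second, some transposition changes the line bundle. A
transposition is a Hamiltonian diffeomorphism, so we may apply it to one
argument of Floer cohomology. The resulting complex is a deformation of
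a Morse complex of the torus with non-trivial local coefficients, which
is acyclic.

Both arguments have precedents. The action of symplectomorphisms on Oh's
spectral sequence is due to Biran and Cornea \cite[\S5.8]{BC1} in
characteristic two, and to Smith \cite[Theorem 4]{Sm} with signs. Smith
used representations of the symmetric group to kill differentials for a
family of homogeneous Lagrangians, and his work is the closest to our
first case. The second case is an argument of Ono \cite[\S5]{Ono},
generalized by Augustynowicz, Smith and Wornbard \cite[\S2]{ASW}. They
use known Floer cohomology to restrict Hamiltonian monodromy, and we use
known monodromy to restrict Floer cohomology. The displayed identity is
an instance of the classical formula for the action of the sum of all
transpositions on an irreducible representation. Our contribution is to
observe that this identity disposes of all the differentials at once,
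and that for the Clifford torus the two cases together give the complete
answer.

We take from the literature only the construction of Floer cohomology
and its invariance, stated in Section \ref{sec:floer}, and the
definition of the orientations, recalled in Section \ref{sec:ori}. None
of this is specific to the Clifford torus. The effect of a change of
spin structure, which Cho derived from de Silva's index theorem
\cite{dS}, is proved in Section \ref{sec:ori} by a calculation in rank
two. Cho's classification of discs is neither used nor reproved.

\section{The Clifford torus}\label{sec:torus}

Let $n\geq1$, and let $K$ be a field of characteristic zero, such as
$\QQ$ or $\CC$. The Clifford torus is the Lagrangian submanifold
\[
T^n=\{[z_0:\cdots:z_n]\;:\;|z_0|=\cdots=|z_n|\}=(S^1)^{n+1}/S^1
\]
of $\CP^n$. The symmetric group $G=S_{n+1}$ permutes the coordinates. It
acts through the connected group $U(n+1)$, hence by Hamiltonian
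diffeomorphisms of $\CP^n$. These restrict to Lie group automorphisms of
$T^n$.

Let $L_i$ be the loop $[1:\cdots:z:\cdots:1]$, $|z|=1$, with $z$ in the
$i$-th place. The group $H_1(T^n;\ZZ)$ is generated by $L_0,\dots,L_n$
with the single relation $L_0+\cdots+L_n=0$, and $G$ permutes these
generators. Writing $a_i=a(L_i)$, we have
\[
H^1(T^n;K)=\Big\{a\in K^{n+1}\;:\;\sum_i a_i=0\Big\},\qquad
H^p(T^n;K)=\textstyle\bigwedge^pH^1(T^n;K).
\]

\begin{lemma}\label{degree}
The operator $N=\sum_{i<j}(1-\tau_{ij}^*)$ acts on $H^p(T^n;K)$ as
multiplication by $(n+1)p$. Consequently, a linear endomorphism of
$H^*(T^n;K)$ which has degree $d\neq0$ and commutes with $G$ is zero.
\end{lemma}

\begin{proof}
For $a\in H^1$ we have $\tau_{ij}^*a=a-(a_i-a_j)\eta$, where $\eta$ has
$i$-th coordinate $1$, $j$-th coordinate $-1$, and all others zero.
Since $\eta\wedge\eta=0$, it follows that
\[
(1-\tau_{ij}^*)(a^1\wedge\cdots\wedge a^p)
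=\sum_{l=1}^p a^1\wedge\cdots\wedge(1-\tau_{ij}^*)a^l\wedge\cdots\wedge a^p
\]
for $a^1,\dots,a^p\in H^1$. So $N$ is a derivation, and it suffices to
treat $p=1$. The $i$-th coordinate of $Na$ is
$\sum_{j\neq i}(a_i-a_j)=(n+1)a_i$, as required. Finally, if $D$ has
degree $d$ and commutes with $G$, then $0=ND-DN=(n+1)d\,D$.
\end{proof}

Symmetry also gives the well-known fact that Floer theory applies to
$T^n$.

\begin{prop}[Oh \cite{Oh1}]\label{monotone}
The Clifford torus is monotone: the Maslov index $\mu$ is a positive
multiple of the symplectic area $\omega$ on $\pi_2(\CP^n,T^n)$.
\end{prop}

\begin{proof}
Choose $c>0$ so that $\mu-c\,\omega$ vanishes on the class of a line. By
the exact sequence
$\pi_2(\CP^n)\to\pi_2(\CP^n,T^n)\to\pi_1(T^n)\to0$, the homomorphism
$\mu-c\,\omega$ descends to a class in $H^1(T^n;\RR)$. This class is
$G$-invariant, so it is killed by $N$, and it is zero by Lemma
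\ref{degree}.
\end{proof}

A flat $K$-line bundle on $T^n$ is determined by its holonomy
$\rho:H_1(T^n;\ZZ)\to K^\times$, that is, by numbers $h_i=\rho(L_i)$
with $h_0\cdots h_n=1$. It is $G$-invariant exactly when
$h_0=\cdots=h_n$. The common value is then an $(n+1)$-th root of unity.

A \emph{spin structure} $s$ on a manifold $L$ is a homotopy class of
stable framings of $TL$ over the $1$-skeleton which extend over the
$2$-skeleton. It includes an orientation of $L$, and it determines a
stable framing along every loop, up to homotopy. Multiplying the framing
by a constant matrix of negative determinant gives a spin structure
$\bar s$ with the opposite orientation. The spin structures with the
same orientation as $s$ are the twists $\varepsilon s$ by characters
$\varepsilon:H_1(L;\ZZ)\to\{\pm1\}$. Along a loop $\gamma$, the framings
given by $\varepsilon s$ and $s$ differ by the non-trivial element of
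$\pi_1(SO)$ exactly when $\varepsilon(\gamma)=-1$.

The \emph{standard} spin structure $s_0$ on $T^n$ is given by the
translation-invariant frame
$(\partial_{\theta_1},\dots,\partial_{\theta_n})$, where
$\theta_i=\arg(z_i/z_0)$. A Lie group automorphism changes this frame by
a constant matrix. Therefore
\begin{equation}\label{spininv}
\sigma^*s_0\in\{s_0,\bar s_0\}\qquad\text{for all }\sigma\in G.
\end{equation}

\section{Floer cohomology}\label{sec:floer}

We recall the general theory in the form we need. Let $\Lambda=K((e))$
be the Novikov field, with $\deg e=2$. A \emph{brane} is a triple
$b=(L,s,\rho)$, where $L\subset\CP^n$ is a closed connected monotone
Lagrangian submanifold, $s$ is a spin structure, and $\rho$ is a flat
$K$-line bundle on $L$. Maslov indices are even because $L$ is oriented.
A brane has an obstruction number $m(b)\in K$, the weighted count of
discs of Maslov index two through a point. We will not need its value.

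\begin{theorem}[\cite{Oh1,FOOO}; see also {\cite[\S2]{Sh}}]\label{invariance}
For branes $b,b'$ with $m(b)=m(b')$, the Floer cohomology $HF(b,b')$ is
a well-defined $\Lambda$-vector space with the following properties.
\begin{enumerate}
\item If $\phi$ is a Hamiltonian diffeomorphism, then
$m(\phi_*b')=m(b')$ and $HF(b,\phi_*b')\cong HF(b,b')$.
\item Reversing the orientation of $b'$ does not change $m(b')$, and
changes $HF(b,b')$ only by a shift of degree.
\item If the two Lagrangians meet transversally, then
$\dim_\Lambda HF(b,b')$ is at most the number of intersection points.
\end{enumerate}
\end{theorem}

When the two Lagrangians coincide, this group can be computed either by
the Bott--Morse complex used in \cite{Cho} or by the pearl complex of Oh
and Biran--Cornea. We use the latter. It depends on a regular datum
$\CD=(f,g,J)$, consisting of a Morse--Smale pair $(f,g)$ on $L$ and a
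generic compatible almost complex structure $J$. A \emph{pearly
trajectory} is a gradient line between critical points of $f$,
interrupted by $r\geq0$ non-constant $J$-holomorphic discs with boundary
on $L$.

For the next theorem see \cite{BC1,BC2}. Signs are treated in
\cite[Appendix A]{BC3} and \cite{Za}, and flat line bundles in
\cite[\S2]{Sm} and \cite[\S2.2]{ASW}.

\begin{theorem}\label{pearl}
Let $b=(L,s,\rho)$ and $b'=(L,s,\rho')$ have the same obstruction
number.
\begin{enumerate}
\item $HF(b,b')$ is the cohomology of the complex
\[
C(\CD)=CM^*\big(f;\Hom(\rho,\rho')\big)\otimes\Lambda,\qquad
\delta=\delta_0+e\,\delta_2+e^2\delta_4+\cdots.
\]
Here $(CM^*,\delta_0)$ is the Morse complex with local coefficients, and
the sum is finite. The operator $\delta_{2k}$ counts rigid pearly
trajectories of total Maslov index $2k$, and it changes the Morse index
by $1-2k$.
\item Suppose $\rho'=\rho$. For any two regular data there is a
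$\Lambda$-linear chain map
$\Psi=\Psi_0+e\Psi_1+\cdots:C(\CD')\to C(\CD)$, where $\Psi_0$ is a
Morse continuation map.
\end{enumerate}
\end{theorem}

When $\rho'=\rho$ the Morse complex has constant coefficients, and a
trajectory whose discs have total class $A$ is counted with weight
$\pm\rho(\partial A)$. We call this complex the pearl complex of $b$.
The sign comes from orienting the space of trajectories as a fibre
product
\begin{equation}\label{fibre}
W^u(x)\times_L\CM_1\times_L\cdots\times_L\CM_r\times_LW^s(y).
\end{equation}
Here $\CM_j$ is a moduli space of discs with two marked points, times a
flow time if $j<r$. Orientations of the unstable manifolds $W^u$ are
chosen, and together with the orientation of $L$ they determine those of
the stable manifolds $W^s$. The spin structure enters only through the
orientations of $L$ and of the $\CM_j$.

\section{Orientation and the changes of spin structures}\label{sec:ori}

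We recall how discs are oriented in \cite[\S8.1]{FOOO}. Let $E$ be a
complex vector bundle of rank $q$ over $D^2$, and let $F$ be a totally
real subbundle of rank $q$ over $\partial D^2$. Given a framing of $F$,
extend it to a trivialization of $E$ on a collar, and pinch a circle in
the collar. This leaves the trivial pair $(\CC^q,\RR^q)$ over a disc,
joined at a node to a bundle $E'$ over a sphere. Gluing identifies the
index of $\bar\partial$ on $(E,F)$ with the virtual vector space
\begin{equation}\label{index}
\RR^q+H^0(E')-H^1(E')-\CC^q,
\end{equation}
where $\CC^q$ accounts for the matching condition at the node. The term
$\RR^q$ has its standard orientation and the other terms are complex, so
the index is oriented. This orientation depends only on the homotopy
class of the framing and is compatible with direct sums. In particular a
stable framing is enough. For a holomorphic disc with boundary on $L$,
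one uses the framing that $s$ gives along the boundary.

Part (2) of the next proposition is due to de Silva \cite{dS}, Cho
\cite[\S6]{Cho} and Fukaya, Oh, Ohta and Ono
\cite[Proposition 8.1.16]{FOOO}. We give a direct proof, in the spirit
of the examples in \cite[\S8.1]{FOOO}.

\begin{prop}\label{sign}
The orientation of the index is reversed if the framing is multiplied by
\begin{enumerate}
\item a constant matrix of negative determinant, or
\item a loop representing the non-trivial element of $\pi_1(SO)$.
\end{enumerate}
\end{prop}

\begin{proof}
A constant matrix reverses the term $\RR^q$ of \eqref{index} when its
determinant is negative, and it acts complex-linearly on the other
terms. This proves (1).

For (2), add the trivial pair $(\CC^2,\RR^2)$ to $(E,F)$. Up to
homotopy, the loop is then a full rotation of the new summand. By
compatibility with direct sums, it suffices to treat the pair
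$(\CC^2,\RR^2)$, with its constant framing rotated through the angle
$\arg z$ at $z\in\partial D^2$.

On $\CC^2\ni(x,y)$ use the coordinates $u=x+iy$ and $v=x-iy$, so that
$\RR^2=\{v=\bar u\}$. The operator $\bar\partial$ is onto, and its
kernel consists of the constants $(u,v)=(a,\bar a)$. The constant
framing gives the kernel the complex orientation of $a$.

The coordinates in the rotated framing are $u'=u/z$ and $v'=zv$. They
trivialize the bundle holomorphically away from $z=0$. Pinch by putting
$z=tw$ and letting $t\downarrow0$, so that $w$ is a coordinate on the
sphere and the node is at $w=\infty$. At $w=0$, the coordinate $u'$ of a
holomorphic section may have a simple pole, and $v'$ must vanish. Thus
$E'=\mathcal O(1)\oplus\mathcal O(-1)$. We have $H^1(E')=0$, and
$H^0(E')$ consists of the sections $(u',v')=(a/w+c,\,0)$. The sections
over the disc component are the constants $(u',v')=(\beta,\bar\beta)$.
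The matching map at the node is
\[
(a,\beta,c)\longmapsto(\beta-c,\ \bar\beta),
\]
and \eqref{index} gives $a$, $\beta$, $c$ and the target their complex
orientations. The map $(\beta,c)\mapsto(\beta-c,\bar\beta)$ is an
orientation-reversing isomorphism. So the kernel $\{\beta=c=0\}$
receives the opposite of the complex orientation of $a$.

It remains to identify the two parameters called $a$. The constant
section $(u,v)=t\,(a,\bar a)$ reads
\[
(u',v')=(ta/z,\ t\bar az)=(a/w,\ t^2\bar aw).
\]
As $t\downarrow0$ it converges to $0$ on the disc and to $(a/w,0)$ on
the sphere. So the gluing isomorphism of kernels is
$a\mapsto t\,(a+o(|a|))$, which preserves the complex orientation. Hence
the two framings give opposite orientations.
\end{proof}

\begin{cor}\label{change}
Fix a regular datum $\CD$.
\begin{enumerate}
\item The pearl complexes of $(L,\bar s,\rho)$ and $(L,s,\rho)$ are
equal.
\item The pearl complexes of $(L,\varepsilon s,\rho)$ and
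$(L,s,\varepsilon\rho)$ are equal.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) we count signs in \eqref{fibre}, as in \cite[\S2.2]{Sm}.
Replacing $s$ by $\bar s$ reverses each of the $r$ spaces $\CM_j$, by
Proposition \ref{sign}(1). It also contributes one sign for each of the
$r+1$ fibre products over $L$, and one for $W^s(y)$. The total is
$(-1)^{2r+2}=1$.

For (2), Proposition \ref{sign}(2) shows that replacing $s$ by
$\varepsilon s$ multiplies the sign of a trajectory of total class $A$
by $\varepsilon(\partial A)$. Replacing $\rho$ by $\varepsilon\rho$ has
the same effect on its weight.
\end{proof}

\section{Computation of Floer cohomology with the standard spin structure}

We begin with the invariant line bundles, which include the trivial one.

\begin{theorem}\label{wide}
Let $b=(T^n,s_0,\rho)$ with $h_0=\cdots=h_n$. Then there is an
isomorphism of $\ZZ$-graded $\Lambda$-modules
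\[
HF^*(b,b)\cong H^*(T^n;K)\otimes\Lambda .
\]
\end{theorem}

\begin{proof}
Choose a regular datum $\CD$ whose Morse function has $2^n$ critical
points, for example $f=\sum_{i=1}^n\cos\theta_i$. Then $\delta_0=0$ and
$C(\CD)=H^*(T^n;K)\otimes\Lambda$. We show that $\delta=0$.

Let $\sigma\in G$. Composition with $\sigma^{-1}$ carries the pearly
trajectories of $\CD$ to those of the pulled-back datum $\sigma^*\CD$,
which is again regular. This identifies the pearl complex of $b$ for
$\CD$ with that of $(T^n,\sigma^*s_0,\sigma^*\rho)$ for $\sigma^*\CD$.
Now $\sigma^*\rho=\rho$, so by \eqref{spininv} and Corollary
\ref{change}(1) the latter is the pearl complex of $b$ for
$\sigma^*\CD$. Composing with the map of Theorem \ref{pearl}(2), we
obtain a chain map
\[
\Phi=\sigma^*+e\,\Phi_1+e^2\Phi_2+\cdots\;:\;C(\CD)\to C(\CD).
\]
Its leading term is pull-back of Morse cochains followed by Morse
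continuation, which is the usual action of $\sigma$ on $H^*(T^n;K)$.

Suppose that $\delta\neq0$, and let $e^k\delta_{2k}$ be its first
non-zero term. The coefficient of $e^k$ in $\Phi\delta=\delta\Phi$ gives
$\sigma^*\delta_{2k}=\delta_{2k}\sigma^*$. So $\delta_{2k}$ commutes
with $G$. Its degree is $1-2k\neq0$, so it is zero by Lemma
\ref{degree}. This is a contradiction.
\end{proof}

\begin{cor}
Let $\phi$ be a Hamiltonian diffeomorphism of $\CP^n$. Then $\phi(T^n)$
meets $T^n$, and it does so in at least $2^n$ points if the intersection
is transversal.
\end{cor}

\begin{proof}
Take $\rho$ trivial in Theorem \ref{wide}, and apply Theorem
\ref{invariance}(1) and (3). An empty intersection is transversal, so it
is excluded.
\end{proof}

\section{D-branes and Floer cohomology}

We turn to the line bundles which are not invariant.

\begin{theorem}\label{narrow}
Let $b=(T^n,s_0,\rho)$ with $h_i\neq h_j$ for some $i,j$. Then
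$HF(b,b)=0$.
\end{theorem}

\begin{proof}
Let $\tau=\tau_{ij}$, $\rho'=\tau_*\rho$ and $b'=(T^n,s_0,\rho')$. By
\eqref{spininv}, the brane $\tau_*b$ agrees with $b'$ up to orientation.
Since $\tau$ is Hamiltonian, Theorem \ref{invariance}(1) and (2) give
$m(b')=m(b)$ and
\[
\dim_\Lambda HF(b,b)=\dim_\Lambda HF(b,b').
\]

The line bundle $\chi=\Hom(\rho,\rho')$ has holonomy $h_j/h_i\neq1$
along $L_i$. A circle with a non-trivial flat line bundle has zero
cohomology, so $H^*(T^n;\chi)=0$ by the K\"unneth formula. Now compute
$HF(b,b')$ by Theorem \ref{pearl}(1). The differential $\delta$ is a
matrix of polynomials in $e$ whose value at $e=0$ is $\delta_0$, so
$\rank_\Lambda\delta\geq\rank_K\delta_0$. Therefore
\[
\dim_\Lambda HF(b,b')\leq\dim_K H^*(T^n;\chi)=0.\qedhere
\]
\end{proof}

For $K=\CC$, Theorems \ref{wide} and \ref{narrow} say that the line
bundles with non-zero Floer cohomology are exactly those with holonomies
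$(\alpha^k,\dots,\alpha^k)$, where $\alpha=\exp(2\pi i/(n+1))$ and
$0\leq k\leq n$. These are the $n+1$ branes predicted by Hori.

\section{The Floer cohomology with non-standard spin structures}

The $2^n$ spin structures on the oriented torus $T^n$ are the twists
$\varepsilon s_0$. They correspond to the tuples of signs
$\varepsilon_i=\varepsilon(L_i)$ with
$\varepsilon_0\cdots\varepsilon_n=1$. We can now state the theorem in
full.

\begin{theorem}[Cho \cite{Cho}]\label{main}
Let $b=(T^n,\varepsilon s_0,\rho)$, where $\rho$ is a flat $K$-line
bundle with holonomies $h_0,\dots,h_n$. Then, as $\ZZ$-graded
$\Lambda$-modules,
\[
HF^*(b,b)\cong
\begin{cases}
H^*(T^n;K)\otimes\Lambda
 &\text{if }\ \varepsilon_0h_0=\varepsilon_1h_1=\cdots=\varepsilon_nh_n,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, suppose that $\rho$ is trivial. If $n$ is even, the Floer
cohomology is non-zero only for the standard spin structure. If $n$ is
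odd, it is non-zero for exactly two spin structures: the standard one,
and the one twisted along every $L_i$.
\end{theorem}

\begin{proof}
By Corollary \ref{change}(2) we may replace $b$ by
$(T^n,s_0,\varepsilon\rho)$, whose holonomies are $\varepsilon_ih_i$.
Theorems \ref{wide} and \ref{narrow} then give the formula. When $\rho$
is trivial, the condition says that all the $\varepsilon_i$ are equal.
Since their product is $1$, the common value can be $-1$ exactly when
$n$ is odd.
\end{proof}

\begin{remark}
For trivial $\rho$ the pearl differential has integer coefficients, so
the proof of Theorem \ref{wide} shows that it vanishes over $\ZZ$ for
$s_0$. Modulo $2$ it does not depend on the spin structure. Hence the
Floer cohomology over $\ZZ((e))$ is non-zero for every spin structure,
as Cho also remarked, and it is torsion whenever the rational Floer
cohomology vanishes.
\end{remark}

\end{document}
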